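\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarksnumbered=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ara}{\operatorname{ara}}
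\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{Arithmetic rank and local cohomology of commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D45, 14M10. Secondary 14F20, 15A27, 17B08}
\keywords{Commuting varieties, arithmetic rank, local cohomology, distinguished nilpotent orbits}

\begin{document}

\begin{abstract}
We determine the least number of equations that define the commuting variety as a set. It is $n^2-1$ for pairs of $n\times n$ matrices, in every characteristic, and $\dim\fg$ for a complex semisimple Lie algebra $\fg$. Over $\C$, we also decide which local cohomology modules with support in the commuting variety are nonzero. The top one is a sum of injective hulls, one for each distinguished nilpotent orbit. The method applies to commuting tuples and to moment maps as well.
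\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The \textit{arithmetic rank} $\ara(Z)$ of a closed subset $Z\subset\bA^N$ is the least number of polynomials whose common zero set is $Z$. Let $\cH^j_Z$ denote the local cohomology modules of the polynomial ring with support in $Z$, and let $\cd(Z)$ be the largest $j$ such that $\cH^j_Z\neq0$. For nonempty $Z$, we have
$$\operatorname{codim}Z\leqslant \cd(Z)\leqslant\ara(Z)\leqslant N,$$
see \cite{EE} for the last inequality. Finding these numbers for a given variety is a classical problem. The arithmetic rank is known, for example, for determinantal varieties \cite{BS}, their symmetric and Pfaffian analogues \cite{Bar}, and nullcones of classical groups \cite{JPSW, BMM}. For determinantal varieties in characteristic zero, the modules $\cH^j_Z$ are computed in \cite{RW}.

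This paper concerns the \textit{commuting variety} of a Lie algebra $\fg$:
$$C(\fg):=\{(x,y)\in\fg\times\fg\,|\,[x,y]=0\}.$$
For a complex reductive $\fg$, it is irreducible of codimension $\dim\fg-\rk\fg$ \cite{MT, Ric}. Since a commutator of matrices has trace zero, we have
$$n^2-n\leqslant\ara(C(\gl_n))\leqslant n^2-1.$$
The $n^2-n$ off-diagonal entries of $[x,y]$ define a reduced complete intersection which has $C(\gl_n)$ as a component \cite{Knu}, so one might hope for an answer close to the lower bound. To our knowledge, the answer has been known only for $n\leqslant2$. Two $2\times2$ matrices commute exactly when they are linearly dependent modulo scalars, so this case is determinantal.

\begin{Theorem}(\cite{BS}, \cite{Wal})\label{thm known}
For $k\geqslant2$, the variety $Z$ of $3\times k$ matrices of rank at most one has arithmetic rank $3k-3$. If $k=2$ and the characteristic is zero, then $\cH^3_Z$ is the injective hull of the residue field at the origin.
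\end{Theorem}

The nonvanishing of this module is a well-known observation of Hochster. Localizing at block diagonal pairs with $2\times2$ blocks, one can deduce from it that $\ara(C(\gl_n))\geqslant n^2-\lceil n/2\rceil$ over $\C$. For $n=2$ the complement of the commuting variety is a Stiefel variety, up to an affine factor. No such description is available for larger $n$.

\subsection{Main results}

Our first result says that the obvious equations cannot be replaced by fewer.

\begin{Theorem}(Theorem \ref{thm ara}, Corollary \ref{cor gl})\label{thm intro ara}
Over any algebraically closed field,
$$\ara(C(\gl_n))=n^2-1.$$
If $\fg$ is the Lie algebra of a semisimple group and the characteristic is zero or very good, then $\ara(C(\fg))=\dim\fg$.
\end{Theorem}

Over $\C$, we obtain more precise information. A nilpotent element of a semisimple Lie algebra $\fg$ is \textit{distinguished} if its centralizer in the adjoint group contains no nontrivial torus. Let $\delta(\fg)\geqslant1$ be the number of distinguished nilpotent orbits.

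\begin{Theorem}(Theorems \ref{thm top}, \ref{thm levi})\label{thm intro lc}
Let $\fg$ be a complex semisimple Lie algebra of dimension $d$ and rank $r$. Then
$$\cH^j_{C(\fg)}\neq0\quad\text{if and only if}\quad d-r\leqslant j\leqslant d.$$
The module $\cH^d_{C(\fg)}$ is a direct sum of $\delta(\fg)$ copies of the injective hull of the residue field at the origin.

More generally, each Levi subalgebra $\fl$ with $i$-dimensional center gives an irreducible component of the support of $\cH^{d-i}_{C(\fg)}$. At its generic point, the module is a sum of $\delta([\fl,\fl])$ injective hulls.
\end{Theorem}

Next, let $C_k(\gl_n)\subset\gl_n^{\,k}$ be the variety of commuting $k$-tuples. Its irreducible components are not known in general, but our argument does not need them.

\begin{Theorem}(Theorem \ref{thm tuples})
For $k,n\geqslant2$, over any algebraically closed field,
$$(k-1)(n^2-1)\leqslant\ara(C_k(\gl_n))\leqslant k(n^2-1).$$
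Over $\C$, the lower bound also holds for $\cd(C_k(\gl_n))$.
\end{Theorem}

The new part is the lower bound. It is attained for $k=2$ by Theorem \ref{thm intro ara} and for $n=2$ by Theorem \ref{thm known}. We do not know whether it is attained in the other cases.

Finally, the commutator is the moment map of the adjoint representation, and the result extends to other moment maps. A representation $V$ of a reductive group $G$ is \textit{visible} if each fiber of $V\to V/\!\!/G$ has finitely many orbits.

\begin{Theorem}(Theorem \ref{thm visible})
Let $V$ be a visible representation of a connected complex reductive group $G$. Suppose that the stabilizer of some vector contains no nontrivial torus. Then the zero fiber of the moment map $V\times V^*\to\fg^*$ has arithmetic rank $\dim G$.
\end{Theorem}

As in \cite{New, BS}, we bound the number of equations by exhibiting a cohomology class. We find it in the lowest degree of the compactly supported cohomology. To this end, we project $C(\fg)$ to the first factor, as in the point count of Feit and Fine \cite{FF}, and work orbit by orbit. Filtering by orbits and splitting the excision sequences is an established technique in equivariant homology \cite{SV, Dav, Gub, Cao}, where the splitting comes from parity or purity. Here the equations need not be equivariant, so we use ordinary cohomology, which is neither even nor pure. We show that it is nevertheless pure in each of the two lowest possible degrees, of two different weights, and that only distinguished orbits contribute to the lowest one (Proposition \ref{prop key}).

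Distinguished orbits also index the components of the nilpotent commuting variety \cite{Pre}. We do not use this, and we make no assumption on the reducedness or Cohen--Macaulayness of commuting schemes. In Appendix \ref{app}, we determine the support of the next-to-top local cohomology module in type $A$.

\section{Generalities on arithmetic rank}

\subsection{Cohomology and weights}

Varieties are reduced, separated and of finite type over an algebraically closed field $\Bbbk$. They may be reducible. Points are closed points, and stabilizers have the reduced structure. Cohomology has coefficients in $\Q_\ell$ with $\ell$ invertible in $\Bbbk$, or in $\Q$ when $\Bbbk=\C$. It is unchanged by finite bijective morphisms and by extensions of algebraically closed fields.

When $\Bbbk=\C$ or $\Fp$, cohomology carries weights \cite{Del1, Del3}. They are respected by restriction to closed subvarieties, by excision sequences and by Leray spectral sequences (see \cite{Sai} over $\C$). Subquotients and extensions of objects which are pure of weight $w$ are pure of weight $w$, and a morphism between pure objects of different weights is zero. The zero space is pure of every weight.

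If $Y'\to Y$ is smooth with all fibers isomorphic to $\bA^a$, the trace map gives
\begin{equation}\label{equ affine}
H_c^j(Y')\cong H_c^{j-2a}(Y)(-a),
\end{equation}
where the twist raises weights by $2a$.

For a connected linear algebraic group $L$ with unipotent radical $R_uL$, put
$$\rho(L):=\dim (L/R_uL),\quad b(L):=2\dim L-\rho(L),$$
and let $\rk L$ be the dimension of a maximal torus.

\begin{Lemma}\label{lem group}
Let $\Bbbk=\C$ or $\Fp$.
\begin{enumerate}
\item We have $H_c^j(L)=0$ for $j<b(L)$. The space $H_c^{b(L)}(L)$ is one dimensional of weight $b(L)-\rk L$, and $H_c^{b(L)+1}(L)$ is pure of weight $b(L)-\rk L+2$.
\item Let $F\to B$ be an $L$-torsor with $B\neq\emptyset$, and let $p_0$ be the lowest degree in which $H_c^*(B)$ is nonzero. Then the lowest nonzero part of $H_c^*(F)$ is
$$H_c^{p_0+b(L)}(F)\cong H_c^{p_0}(B)\otimes H_c^{b(L)}(L).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
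The ring $H^*(L)=H^*(L/R_uL)$ is an exterior algebra on $\rk L$ generators, of degrees $2e_i-1$ and weights $2e_i$, with $\sum_i(2e_i-1)=\rho(L)$, see \cite[\S 9.1]{Del1}, \cite[\S 8]{Del2}. Its top class has degree $\rho(L)$ and weight $\rho(L)+\rk L$. A monomial of degree $\rho(L)-1$ omits exactly one generator, of degree one, so it has weight $\rho(L)+\rk L-2$. Now (1) follows from Poincar\'e duality.

Since $L$ is connected, the direct images with compact support along $F\to B$ are constant sheaves. The Leray spectral sequence is therefore
$$H_c^p(B)\otimes H_c^q(L)\Longrightarrow H_c^{p+q}(F).$$
It vanishes unless $p\geqslant p_0$ and $q\geqslant b(L)$, and its corner term survives. This proves (2).
\end{proof}

\subsection{Lower bounds for the number of equations}

For a closed subset $Z$ of a smooth affine variety, we write $\cH^j_Z$ for the local cohomology of the structure sheaf. It commutes with flat base change and satisfies the K\"unneth formula. Over $\C$ it is a holonomic $D$-module, so its support is closed. The following is standard, cf.~\cite{New, BS}.

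\begin{Lemma}\label{lem bound}
Let $Z\subset\bA^N$ be closed and let $c\geqslant1$.
\begin{enumerate}
\item If $H_c^{N-c}(Z)\neq0$, then $\ara(Z)\geqslant c$.
\item If $\Bbbk=\C$ and $\cd(Z)\leqslant c$, then $H^N_{\mathrm{dR}}(\cH^c_Z)\cong H_c^{N-c}(Z)^\vee\otimes\C$. In particular, over $\C$, if $H_c^{N-c}(Z)\neq0$ then $\cd(Z)\geqslant c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Poincar\'e duality, $H_c^{N-c}(Z)$ is dual to $H_Z^{N+c}(\bA^N)$. Suppose that $Z$ is cut out by $a$ equations. Its complement $U$ is then covered by $a$ affine open sets. Artin's vanishing theorem and the Mayer--Vietoris sequence give $H^i(U)=0$ for $i\geqslant N+a$. Hence $H^i_Z(\bA^N)=0$ for $i>N+a$, which proves (1).

The algebraic de Rham theorem \cite{Gro}, applied to $\bA^N$ and $U$, gives a spectral sequence
$$E_2^{p,q}=H^p_{\mathrm{dR}}(\cH^q_Z)\Longrightarrow H_Z^{p+q}(\bA^N)\otimes\C.$$
Its terms vanish unless $p\leqslant N$ and $q\leqslant\cd(Z)$. If $\cd(Z)\leqslant c$, the abutment in degree $N+c$ is thus $E_2^{N,c}$. This proves (2).
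\end{proof}

\subsection{Moment maps and slices}\label{sect slice}

Let $\Bbbk=\C$, and let $V$ be a representation of a connected reductive group $G$ with Lie algebra $\fg$. The zero fiber of the moment map is
$$Z_V:=\{(v,p)\in V\times V^*\,|\,\langle p,\xi v\rangle=0\ \text{for all}\ \xi\in\fg\}.$$
It is cut out by $\dim G$ equations. For semisimple $G$ and $V=\fg$, the Killing form identifies $Z_V$ with $C(\fg)$.

Suppose that $Gv$ is closed, so that $H=G_v$ is reductive. Choose $H$-stable decompositions
$$\fg=\fh\oplus\fq,\quad V=\fg v\oplus S,\quad S=S_0\oplus S_1,$$
where $\fh=\Lie H$ and $S_0$ is the subspace fixed by the identity component $H^\circ$. Let $Z_{S_1}\subset S_1\times S_1^*$ be the zero fiber for the action of $H^\circ$. The set
$$S^\circ:=\{u\in S\,|\,V=\fq(v+u)\oplus S\}$$
is the nonvanishing locus of a determinant, and it contains $0$.

\begin{Lemma}\label{lem slice}
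The map
$$\psi\colon G\times S^\circ\times V^*\to V\times V^*,\quad (g,u,p)\mapsto(g(v+u),gp)$$
is smooth. Its source is isomorphic to the open subset $\{u\in S^\circ\}$ of
$$(G\times S_0\times S_0^*)\times(S_1\times S_1^*)\times\fq^*,$$
and on this subset we have
$$\psi^*\cH^j_{Z_V}\cong\cO\boxtimes\cH^{j-\dim\fq}_{Z_{S_1}}\boxtimes\cH^{\dim\fq}_{\{0\}}.$$
\end{Lemma}

\begin{proof}
The differential of $(g,u)\mapsto g(v+u)$ at $(1,u)$ has image $\fg(v+u)+S=V$. By equivariance this map is smooth, and hence so is $\psi$. For $u\in S^\circ$, the linear map
$$V^*\to S^*\times\fq^*,\quad p\mapsto\big(p|_S,\ \xi\mapsto\langle p,\xi(v+u)\rangle\big)$$
is an isomorphism. This gives the description of the source.

Write $u=u_0+u_1$ with $u_i\in S_i$. Then $\fg(v+u)=\fq(v+u)+\fh u_1$. So $\psi^{-1}(Z_V)$ is defined by the vanishing of the coordinate in $\fq^*$ together with the condition $(u_1,p|_{S_1})\in Z_{S_1}$. The formula follows from flat base change and the K\"unneth formula.
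\end{proof}

\section{Linear families over $G$-varieties}

In this section $\Bbbk=\C$ or $\Fp$. Let $G$ be a connected reductive group of dimension $d$ and rank $r$, acting on a variety $X$.

\subsection{Cohomology in the two lowest degrees}

\begin{Definition}
A point $x\in X$ is \textit{distinguished} if $G_x^\circ$ is unipotent, or equivalently if $G_x$ contains no nontrivial torus.

Let $m\in\mathbb Z$. A \textit{linear family of index} $m$ over $X$ is a variety of the form
$$E=\{(x,y)\in X\times W\,|\,\phi(x)y=0\},$$
where $W,W'$ are vector spaces and $\phi\colon X\to\Hom(W,W')$ is a morphism such that
$$\dim\ker\phi(x)=\dim G_x+m\quad\text{for all}\ x\in X.$$
\end{Definition}

Fix such a family, and put
$$j_0:=d+2m,\quad w_0:=j_0-r.$$
For a locally closed $G$-stable subvariety $Y\subset X$, let $E_Y$ be the part of $E$ lying over $Y$. It is a linear family of index $m$ over $Y$.

\begin{Proposition}\label{prop key}
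${}$
\begin{enumerate}
\item We have $H_c^j(E)=0$ for $j<j_0$.
\item Suppose that $X$ has a finite number $\delta\geqslant0$ of distinguished orbits. Then $H_c^{j_0}(E)$ has dimension $\delta$ and is pure of weight $w_0$, and $H_c^{j_0+1}(E)$ is pure of weight $w_0+2$.
\end{enumerate}
\end{Proposition}

No finiteness assumption is made on the other orbits. We begin with the case where $X$ is a single orbit.

\subsection{The contribution of one orbit}

\begin{Lemma}\label{lem orbit}
Let $O=Gx$ be an orbit in $X$. Then $H_c^j(E_O)=0$ for $j<j_0$, and $H_c^{j_0+1}(E_O)$ is pure of weight $w_0+2$. The space $H_c^{j_0}(E_O)$ is one dimensional of weight $w_0$ if $x$ is distinguished, and is zero otherwise.
\end{Lemma}

\begin{proof}
Put $L=G_x^\circ$ and $A=G_x/L$. The map $G/G_x\to O$ is finite and bijective, so
$$H_c^*(O)=H_c^*(G/L)^A.$$
Since $\phi$ has constant rank on $O$, the map $E_O\to O$ is a vector bundle of rank $a=\dim L+m$.

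Apply Lemma \ref{lem group} to the $L$-torsor $G\to G/L$. As $b(G)=d$, the lowest nonzero part of $H_c^*(G/L)$ lies in degree $p_0=d-b(L)$, and it has weight
$$(d-r)-(b(L)-\rk L)=p_0-r+\rk L.$$
We have $p_0+2a=j_0+\rho(L)$. By \eqref{equ affine}, it follows that $H_c^j(E_O)=0$ for $j<j_0+\rho(L)$, and that
$$H_c^{j_0+\rho(L)}(E_O)\ \text{is pure of weight}\ w_0+\rho(L)+\rk L.$$
If $\rho(L)\geqslant2$, all the groups in the lemma vanish. If $\rho(L)=1$, then $L/R_uL$ is a one dimensional torus, so $\rk L=1$ and the weight above is $w_0+2$.

It remains to treat $\rho(L)=0$, which means that $x$ is distinguished. Then $L$ is an affine space, and \eqref{equ affine} gives
$$H_c^j(G)\cong H_c^{j-2\dim L}(G/L)(-\dim L).$$
This isomorphism commutes with right translation by $G_x$. Translations act trivially on $H_c^*(G)$ because $G$ is connected. Hence $A$ acts trivially on $H_c^*(G/L)$, and
$$H_c^j(E_O)\cong H_c^{j-2m}(G)(-m)\quad\text{for all}\ j.$$
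We conclude by Lemma \ref{lem group}\,(1), applied to $G$.
\end{proof}

\subsection{Splitting of the excision sequences}

\begin{proof}[Proof of Proposition \ref{prop key}]
By Rosenlicht's theorem \cite{Ros}, every nonempty $G$-variety has a nonempty $G$-stable open subset with a geometric quotient. Noetherian induction gives closed $G$-stable subvarieties
$$\emptyset=X_0\subset X_1\subset\cdots\subset X_s=X$$
such that each stratum $Y=X_i\setminus X_{i-1}$ has a morphism $Y\to B$ whose fibers are single orbits.

Let $f\colon E_Y\to B$ be the composite, and let $\mathcal F^j$ be its $j$-th direct image with compact support. This is a constructible sheaf, whose stalk at a point of $B$ is $H_c^j(E_O)$ for the corresponding orbit $O$. By Lemma \ref{lem orbit}, $\mathcal F^j=0$ for $j<j_0$. Hence $H_c^j(E_Y)=0$ for $j<j_0$, and (1) follows by excision.

For (2), note that every orbit is closed in its stratum. We may therefore refine the filtration so that each of the $\delta$ distinguished orbits is itself a stratum. These strata satisfy (2) by Lemma \ref{lem orbit}.

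Let $Y$ be any other stratum. Then $\mathcal F^j=0$ for $j\leqslant j_0$, so
$$H_c^{j_0}(E_Y)=0,\quad H_c^{j_0+1}(E_Y)=H_c^0(B,\mathcal F^{j_0+1}).$$
A section is determined by its germs, so the restriction maps $H_c^{j_0+1}(E_Y)\to H_c^{j_0+1}(E_O)$, for $O\subset Y$, are jointly injective. Finitely many of them suffice, as the source is finite dimensional. By Lemma \ref{lem orbit}, $H_c^{j_0+1}(E_Y)$ is pure of weight $w_0+2$. Thus every stratum satisfies (2).

We now prove (2) for $X_i$ by induction on $i$. With $Y=X_i\setminus X_{i-1}$, part (1) gives an exact sequence
\begin{align*}
0&\to H_c^{j_0}(E_Y)\to H_c^{j_0}(E_{X_i})\to H_c^{j_0}(E_{X_{i-1}})\\
&\xrightarrow{\ \partial\ }H_c^{j_0+1}(E_Y)\to H_c^{j_0+1}(E_{X_i})\to H_c^{j_0+1}(E_{X_{i-1}}).
\end{align*}
The source of $\partial$ has weight $w_0$ and its target has weight $w_0+2$, so $\partial=0$. Therefore the dimensions in degree $j_0$ add up, and both purity statements pass to $X_i$.
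\end{proof}

\section{Commuting pairs in semisimple Lie algebras}

Let $G$ be a connected semisimple group of dimension $d$ and rank $r$, with Lie algebra $\fg$. We assume that the characteristic is zero or \textit{very good}, that is, good and not dividing $n+1$ for any factor of type $A_n$. We use the following facts, see \cite{Jan}:
\begin{itemize}
\item $\Lie G_x=\{y\in\fg\,|\,[x,y]=0\}$ for every $x\in\fg$,
\item there are finitely many nilpotent orbits,
\item regular nilpotent elements are distinguished, so that $\delta(\fg)\geqslant1$.
\end{itemize}
Write $C=C(\fg)$. For $\fg=0$ we have $\delta(\fg)=1$, and the statements below are trivial.

\subsection{The arithmetic rank}

\begin{Theorem}\label{thm ara}
We have $H_c^j(C)=0$ for $j<d$, and $\dim H_c^d(C)=\delta(\fg)$. Consequently,
$$\ara(C)=d.$$
\end{Theorem}

\begin{proof}
The group $G$ is defined over the algebraic closure of the prime field. For the statement on cohomology we may therefore assume that $\Bbbk=\C$ or $\Fp$.

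By the first fact above, the projection $(x,y)\mapsto x$ makes $C$ a linear family of index $0$ over $X=\fg$. If $x$ is a distinguished point of $X$, then $x\in\Lie G_x^\circ$ lies in the Lie algebra of a unipotent group, so $x$ is nilpotent. Hence $X$ has exactly $\delta(\fg)$ distinguished orbits, and Proposition \ref{prop key} gives the first claim.

Lemma \ref{lem bound}\,(1), with $N=2d$ and $c=d$, gives $\ara(C)\geqslant d$. The coordinates of $[x,y]$ give the opposite inequality.
\end{proof}

\subsection{The top local cohomology module}

In the rest of this section $\Bbbk=\C$. Let $R=\C[\fg\times\fg]$. For a prime ideal $\fp\subset R$, let $\mathsf E(\fp)$ be the injective hull of $R/\fp$. If $\mathfrak m$ is the ideal of the origin, then $\mathsf E(\mathfrak m)\cong\cH^{2d}_{\{0\}}$.

\begin{Theorem}\label{thm top}
There is an isomorphism of $D$-modules
$$\cH^d_C\cong\mathsf E(\mathfrak m)^{\oplus\delta(\fg)}.$$
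\end{Theorem}

\begin{proof}
Let $x_i,y_i,\mu_i$ be the coordinates of $x,y,[x,y]$ in a basis which is orthonormal for the Killing form. The invariance of the form gives
$$\sum_{i=1}^dx_i\mu_i=0,\quad\sum_{i=1}^dy_i\mu_i=0.$$
On the open set where $x_i\neq0$, or where $y_i\neq0$, the equation $\mu_i$ is therefore redundant. There $C$ is cut out by $d-1$ equations, and $\cH^d_C$ vanishes. So $\cH^d_C$ is supported at the origin.

By Kashiwara's equivalence, $\cH^d_C\cong\mathsf E(\mathfrak m)^{\oplus t}$ for some $t$. Since $H_{\mathrm{dR}}^{2d}(\mathsf E(\mathfrak m))=\C$, Lemma \ref{lem bound}\,(2) gives $t=\dim H_c^d(C)$. This equals $\delta(\fg)$ by Theorem \ref{thm ara}.
\end{proof}

\begin{Example}
We have $\delta(\mathfrak{sl}_n)=1$. The number $\delta(\mathfrak{so}_n)$ counts partitions of $n$ into distinct odd parts, and $\delta(\mathfrak{sp}_{2n})$ counts partitions of $n$ into distinct parts. For $G_2,F_4,E_6,E_7,E_8$, the values are $2,4,3,6,11$, see \cite[Ch.~8]{CM}.
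\end{Example}

\subsection{The remaining local cohomology modules}

For a Levi subalgebra $\fl\subset\fg$ with center $\fz$, put
$$\fl':=[\fl,\fl],\quad\Sigma_\fl:=\overline{G\cdot(\fz\times\fz)}\subset C.$$
The variety $\Sigma_\fl$ is irreducible. Let $\fp_\fl\subset R$ be its prime ideal.

\begin{Theorem}\label{thm levi}
Let $i=\dim\fz$. Then $\Sigma_\fl$ is an irreducible component of $\Supp\cH^{d-i}_C$, and
$$(\cH^{d-i}_C)_{\fp_\fl}\cong\mathsf E(\fp_\fl)^{\oplus\delta(\fl')}.$$
Moreover, $\cH^j_C\neq0$ if and only if $d-r\leqslant j\leqslant d$.
\end{Theorem}

\begin{proof}
Let $\fz^\circ\subset\fz$ be the dense open set of elements whose centralizer is $\fl$, and choose $v\in\fz^\circ$. Its orbit is closed. In \S\ref{sect slice}, with $V=\fg\cong V^*$, we may take
$$\fh=S=\fl,\quad\fq=\fl^\perp,\quad S_0=\fz,\quad S_1=\fl'.$$
Then $Z_{S_1}=C(\fl')$, and $S^\circ$ consists of those $u\in\fl$ for which $\operatorname{ad}(v+u)$ is invertible on $\fq$. We have $d-i-\dim\fq=\dim\fl'$. By Lemma \ref{lem slice} and Theorem \ref{thm top} for $\fl'$,
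\begin{equation}\label{equ pullback}
\psi^*\cH^{d-i}_C\cong\big(\cH_T^{\operatorname{codim}T}\big)^{\oplus\delta(\fl')},\quad\text{where}\ T:=G\times(\fz\cap S^\circ)\times\fz\subset G\times S^\circ\times\fg.
\end{equation}

Let $\Omega$ be the image of $\psi$, which is open. Since $\psi$ is flat, \eqref{equ pullback} gives
$$\Omega\cap\Supp\cH^{d-i}_C=\psi(T)=G\cdot(\fz^\circ\times\fz).$$
This is a nonempty irreducible open subset of the support, so its closure $\Sigma_\fl$ is a component.

Thus $(\cH^{d-i}_C)_{\fp_\fl}$ is supported at the closed point of $R_{\fp_\fl}$. A local cohomology module of a regular local ring containing $\Q$ is injective if it has zero dimensional support \cite[Thm.~3.4]{Lyu}. Hence this module is $\mathsf E(\fp_\fl)^{\oplus t}$, where $t$ is the generic rank of $\Hom_R(R/\fp_\fl,\cH^{d-i}_C)$ on $\Sigma_\fl$. As $\psi$ is smooth, $\psi^{-1}(\Sigma_\fl)=T$ as schemes, and the formation of this Hom module commutes with $\psi^*$. Now \eqref{equ pullback} gives $t=\delta(\fl')$.

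Every $0\leqslant i\leqslant r$ occurs as the dimension of the center of a Levi subalgebra, so $\cH^j_C\neq0$ for $d-r\leqslant j\leqslant d$. The other modules vanish, because $C$ has codimension $d-r$ \cite{Ric} and is cut out by $d$ equations.
\end{proof}

\begin{Remark}
Theorems \ref{thm top} and \ref{thm levi} do not extend to positive characteristic. There a Cohen--Macaulay subvariety of affine space has only one nonzero local cohomology module \cite{PS}, and this applies to $C(\gl_2)$. The lower bound in Theorem \ref{thm ara} is then not detected by local cohomology.
\end{Remark}

\section{Commuting tuples of matrices}

In this section $\Bbbk$ has arbitrary characteristic. Fix $k,n\geqslant2$, and put
$$G=\mathrm{PGL}_n,\quad d=n^2-1,\quad r=n-1,\quad W=\gl_n/\Bbbk\cdot\id.$$

\subsection{Description by a linear family}

The commutator descends to a map $W\times W\to\gl_n$. Let $\overline C_k\subset W^k$ be the variety of tuples whose pairwise commutators vanish in $\gl_n$, and let $\overline C_1=W$. A linear splitting of $\gl_n\to W$ gives
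\begin{equation}\label{equ split}
C_k(\gl_n)=\overline C_k\times\bA^k\subset W^k\times\bA^k.
\end{equation}
Put $X=\overline C_{k-1}$ and $E=\overline C_k\subset X\times W$. A lift $(\tilde x_1,\ldots,\tilde x_{k-1})$ of a point $x\in X$ makes $\Bbbk^n$ a module $M$ over $\Bbbk[t_1,\ldots,t_{k-1}]$. Its submodules and endomorphisms do not depend on the lift.

\begin{Lemma}\label{lem tuples}
We have $G_x^\circ=\Aut(M)/\Bbbk^*$, and $E$ is a linear family of index $0$ over $X$.
\end{Lemma}

\begin{proof}
An element $g$ fixes $x$ if and only if $g\tilde x_ig^{-1}=\tilde x_i+c_i\id$ for some scalars $c_i$. Each $c_i$ is a difference of eigenvalues of $\tilde x_i$, so it has finitely many possible values. Hence $\Aut(M)/\Bbbk^*$ has finite index in $G_x$. It is connected, since $\Aut(M)$ is open in $\End(M)$. The fiber of $E$ over $x$ is $\End(M)/\Bbbk\cdot\id$, which has the same dimension.
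\end{proof}

\subsection{A class from the punctual Hilbert scheme}

For $k\geqslant3$ there are infinitely many distinguished orbits. We single out a family of them which is parametrized by a projective variety.

\begin{Proposition}\label{prop tuples}
We have $H_c^d(\overline C_k)\neq0$.
\end{Proposition}

\begin{proof}
We may assume that $\Bbbk=\C$ or $\Fp$. Let $U\subset X$ be the open set where $M$ is cyclic.

Consider the cone of commuting nilpotent tuples in $\gl_n^{\,k-1}$. It meets the kernel of the projection to $W^{k-1}$ only at $0$, so the projection is finite on this cone. It is also injective there. Let $Y'$ be the part of the cone lying over $U$, and let $Y$ be its image. Then $Y$ is closed in $U$, and $Y'\to Y$ is finite and bijective.

We first compute $H_c^d(E_Y)$. Let
$$F:=\{(x,\lambda)\in Y'\times\mathbb P^{n-1}\,|\,\lambda\ \text{generates}\ M\}.$$
This is open in $Y'\times\mathbb P^{n-1}$. By Nakayama's lemma, the line $\lambda$ generates $M$ exactly when it does not lie in the hyperplane $\sum_it_iM$. So $F\to Y'$ is smooth with fibers $\bA^{n-1}$. On the other hand, $E_Y\to Y$ is a vector bundle of rank $n-1$, because $\dim\End(M)=n$ for cyclic $M$. By \eqref{equ affine},
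$$H_c^*(E_Y)\cong H_c^*(F),$$
and this isomorphism preserves degrees and weights.

Let $P$ be the reduced Hilbert scheme of length $n$ subschemes of $\bA^{k-1}$ supported at the origin. It is nonempty and projective. Sending $(x,\lambda)$ to the annihilator of $M$ identifies $F$ with the variety of bases, up to a common scalar, in the fibers of the tautological bundle on $P$. Thus $F\to P$ is a $G$-torsor. By Lemma \ref{lem group},
$$H_c^d(E_Y)\cong H^0(P)\otimes H_c^d(G)$$
is nonzero and pure of weight $d-r$.

If $x\in U\setminus Y$, then some $\tilde x_i$ has two distinct eigenvalues. So $M$ is decomposable, and $x$ is not distinguished by Lemma \ref{lem tuples}. By Proposition \ref{prop key}\,(2) with $\delta=0$, the last term of the exact sequence
$$H_c^d(E_U)\to H_c^d(E_Y)\to H_c^{d+1}(E_{U\setminus Y})$$
is pure of weight $d-r+2$. The second map is therefore zero, and $H_c^d(E_U)\neq0$.

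Finally, $H_c^{d-1}(E_{X\setminus U})=0$ by Proposition \ref{prop key}\,(1), so $H_c^d(E_U)\to H_c^d(E)$ is injective.
\end{proof}

\subsection{The number of equations}

\begin{Theorem}\label{thm tuples}
We have
$$(k-1)(n^2-1)\leqslant\ara(C_k(\gl_n))\leqslant k(n^2-1).$$
If $\Bbbk=\C$, then also $\cd(C_k(\gl_n))\geqslant(k-1)(n^2-1)$.
\end{Theorem}

\begin{proof}
By \eqref{equ split}, the varieties $C_k(\gl_n)$ and $\overline C_k$ have the same arithmetic rank: equations can be restricted to $W^k\times\{0\}$, or pulled back from $W^k$. They have the same $\cd$ by flat base change. The lower bounds follow from Proposition \ref{prop tuples} and Lemma \ref{lem bound}, with $N=kd$ and $c=(k-1)d$. The upper bound holds for any closed subset of $\bA^{kd}$ \cite{EE}.
\end{proof}

\begin{Corollary}\label{cor gl}
In every characteristic, $\ara(C(\gl_n))=n^2-1$.
\end{Corollary}

\begin{proof}
The lower bound is the case $k=2$ of Theorem \ref{thm tuples}. For the upper bound, one diagonal entry of $[x,y]$ can be omitted, since $\tr[x,y]=0$.
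\end{proof}

\section{Application to moment maps of visible representations}

Let $\Bbbk=\C$, and let $V$ be a representation of a connected reductive group $G$ of dimension $d$. We use the notation of \S\ref{sect slice}.

\begin{Proposition}\label{prop finite}
Suppose that the number of distinguished orbits in $V$ is finite and nonzero. Then $\cH^d_{Z_V}$ is nonzero at the origin.
\end{Proposition}

\begin{proof}
This is trivial for $d=0$, so let $d\geqslant1$. The fiber of $Z_V\to V$ over $v$ is $(\fg v)^\perp$. Hence $Z_V$ is a linear family of index $\dim V-d$, and $j_0=2\dim V-d$. By Proposition \ref{prop key} and Lemma \ref{lem bound}\,(2), $\cH^d_{Z_V}\neq0$. Being a graded module, it is nonzero at the origin.
\end{proof}

A visible representation may have infinitely many distinguished orbits. We reduce to the finite case by passing to a slice.

\begin{Theorem}\label{thm visible}
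Suppose that $V$ is visible and contains a distinguished vector. Then
$$\ara(Z_V)=\cd(Z_V)=\dim G.$$
\end{Theorem}

\begin{proof}
It suffices to show that $\cH^d_{Z_V}\neq0$. Among the closed orbits which lie in the closure of a distinguished orbit, choose $Gv$ such that $H=G_v$ has minimal dimension.

By Luna's slice theorem \cite{Lun}, there is an open neighborhood $S'$ of $0$ in $S$, which is a union of fibers of $S\to S/\!\!/H$, with the following property. The map
$$G\times_HS'\to V,\quad[g,u]\mapsto g(v+u)$$
sends each fiber of $G\times_HS'\to S'/\!\!/H$ isomorphically onto a fiber of $V\to V/\!\!/G$. In particular, for $u\in S'$ we have $G_{v+u}=H_u$, and $G(v+u)$ is closed if $Hu$ is closed.

Let $\mathcal N$ be the nullcone of $H$ in $S$. It is contained in $S_1$. The fiber of $V\to V/\!\!/G$ through $v$ is isomorphic to $G\times_H\mathcal N$. By visibility, $H^\circ$ has finitely many orbits in $\mathcal N$. By the choice of $v$, one of them is distinguished.

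We claim that every distinguished vector $u\in S_1$ lies in $\mathcal N$. Suppose not. After rescaling we may assume that $u\in S'$. Let $Hu'$ be the closed orbit in $\overline{Hu}$. Then $u'$ is a nonzero vector of $S_1\cap S'$. Since $H^\circ$ fixes no nonzero vector of $S_1$,
$$\dim G_{v+u'}=\dim H_{u'}<\dim H.$$
But $G(v+u')$ is a closed orbit in the closure of the distinguished orbit $G(v+u)$. This contradicts the minimality of $\dim H$, and proves the claim.

Proposition \ref{prop finite} now applies to the action of $H^\circ$ on $S_1$, so $\cH^{\dim H}_{Z_{S_1}}$ is nonzero at the origin. As $d-\dim\fq=\dim H$, Lemma \ref{lem slice} gives $\cH^d_{Z_V}\neq0$.
\end{proof}

The representations attached to cyclic gradings of semisimple Lie algebras are visible \cite{KR, Vin}. For gradings of order two, we obtain the following.

\begin{Corollary}
Let $\fg=\fg_0\oplus\fg_1$ be a $\mathbb Z/2\mathbb Z$-graded complex semisimple Lie algebra. Suppose that $\fg_1$ contains a distinguished nilpotent element of $\fg$, for example a regular one (the quasi-split case). Then
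$$\{(x,y)\in\fg_1\times\fg_1\,|\,[x,y]=0\}$$
has arithmetic rank $\dim\fg_0$ in $\fg_1\times\fg_1$.
\end{Corollary}

\begin{proof}
Let $G_0$ be the connected subgroup of the adjoint group with Lie algebra $\fg_0$. The Killing form identifies this variety with $Z_V$ for the $G_0$-module $V=\fg_1$. The stabilizer in $G_0$ of a distinguished nilpotent element contains no nontrivial torus, so Theorem \ref{thm visible} applies.
\end{proof}

\appendix

\section{An explicit example: supports in type $A$}\label{app}

Let $\fg=\mathfrak{sl}_n(\C)$ with $n\geqslant2$, so that $d=n^2-1$. For $(x,y)\in C=C(\fg)$, let $\C[x,y]$ be the unital algebra generated by the two matrices. Let $\fl_a$ be the Levi subalgebra with two blocks, of sizes $a$ and $n-a$.

\begin{Proposition}
For every $i\geqslant0$,
$$\Supp\cH^{d-i}_C\subset\{(x,y)\in C\,|\,\dim\C[x,y]\leqslant i+1\}.$$
For $i=1$ equality holds, and the irreducible components are the $\Sigma_{\fl_a}$ with $1\leqslant a\leqslant\lfloor n/2\rfloor$.
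\end{Proposition}

\begin{proof}
For all scalars $\alpha,\beta$ and all $j\geqslant0$, the identity
$$\tr\big([x,y]\,(\alpha x+\beta y)^j\big)=0$$
holds on $\fg\times\fg$. For $\alpha\neq0$ this follows from $\alpha[x,y]=[\alpha x+\beta y,y]$, and for $\alpha=0$ by continuity. At a commuting pair, the matrices $(\alpha x+\beta y)^j$ span $\C[x,y]$. If $\dim\C[x,y]\geqslant i+2$, then $i+2$ of them are linearly independent at this pair. On an affine neighborhood where a suitable minor is invertible, the corresponding identities make $i+2$ entries of $[x,y]$ redundant. There $C$ is cut out by $n^2-i-2=d-i-1$ equations, so $\cH^{d-i}_C$ vanishes.

Suppose that $\dim\C[x,y]\leqslant2$. Then $x$ and $y$ are multiples of a traceless matrix $z$ which satisfies a quadratic equation. Either $z$ is diagonalizable with two eigenvalues, or $z^2=0$. In the first case $(x,y)$ lies in some $\Sigma_{\fl_a}$. In the second case, put $a=\lfloor n/2\rfloor$. Then $z$ is conjugate to the value at $t=0$ of a matrix of the form
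$$\begin{pmatrix}(n-a)t\cdot\id_a&A\\0&-at\cdot\id_{n-a}\end{pmatrix}.$$
For $t\neq0$, this matrix is conjugate to an element of the center of $\fl_a$, so again $(x,y)\in\Sigma_{\fl_a}$. By Theorem \ref{thm levi}, each $\Sigma_{\fl_a}$ is a component of $\Supp\cH^{d-1}_C$, which completes the proof.
\end{proof}

\end{document}
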